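\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cond}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\STAT}{\mathrm{STAT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wh}{\widehat}

\title{The Round Complexity of Learning Margin Halfspaces\\ with Statistical Queries}
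\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds of interaction a Statistical Query (SQ) algorithm needs to learn a $\gamma$-margin halfspace under an unknown distribution. One round was known to be insufficient, whereas known efficient algorithms use $\gamma^{-\Omega(1)}$ rounds. Take the target error to be $\gamma$. We prove that, for every fixed $r$, an $r$-round algorithm needs $\exp(\gamma^{-\Omega(1/r)})$ queries or inverse accuracy, and that polynomial complexity requires $\Omega(\log(1/\gamma))$ rounds. In the other direction, we give an algorithm of quasi-polynomial complexity that uses $O(\log^4(1/\gamma))$ rounds. For quasi-polynomial algorithms, the round complexity is therefore $\log^{\Theta(1)}(1/\gamma)$. Both results carry over to locally private protocols and to protocols with bounded communication. The lower bound chains together hidden juntas that satisfy a one-sided moment-matching condition. The algorithm combines Newman's polynomial with a form of outlier removal that needs few rounds.
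\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

\paragraph{Interaction in Distributed Learning}
Consider a server that wants to train a classifier on examples held by its users. Each user reveals only a little about their example, because of local differential privacy or a limit on communication. Gradient methods work under both restrictions, but every gradient step costs a round of interaction. Smith, Thakurta and Upadhyay~\cite{STU17} asked how much interaction is necessary for basic convex learning problems such as support vector machines.

Separations between $r$ and $r+1$ rounds are known for problems designed for the purpose, such as masked parity~\cite{KLN11} and pointer chasing~\cite{JMR20}. Polynomial lower bounds on the number of rounds are known in oracle models of convex optimization~\cite{Nem94,BJL19} and of boosting~\cite{LS13,KL24}. Those bounds restrict the algorithm to gradients or to a weak learner. They do not apply to a server that may ask for arbitrary statistics of the data.

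In this paper we address the question for general algorithms and for the most basic problem of this kind, learning a halfspace with a margin.

\paragraph{Statistical Query (SQ) Model}
An SQ algorithm~\cite{Kea98} sees its input distribution only through approximate expectations of bounded functions. Up to polynomial factors, the model captures locally private protocols~\cite{KLN11} and protocols in which each user sends a few bits~\cite{SVW16}. These simulations preserve the number of rounds (Fact~\ref{fact:protocols}), so we work in the SQ model throughout.

\paragraph{Learning Model}
Let $\B^d$ be the Euclidean unit ball of $\R^d$.

\begin{definition}[Margin Halfspace Learning]\label{def:margin}
A distribution $D$ on $\B^d\times\{\pm1\}$ has \emph{margin $\gamma$} if some unit vector $w$ satisfies $y\langle w,x\rangle\ge\gamma$ almost surely for $(x,y)\sim D$. An algorithm \emph{learns $\gamma$-margin halfspaces to error $\eps$} if, for every such $D$, with probability at least $2/3$ it outputs $h:\B^d\to\{\pm1\}$ with $\Pr[h(x)\ne y]\le\eps$.
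\end{definition}

The marginal distribution of $x$ is unknown, there is no label noise, and $h$ need not be a halfspace.

\subsection{Problems of Interest and Our Results}

\paragraph{Lower Bounds on the Number of Rounds}
Daniely and Feldman~\cite{DF19} showed that non-interactive algorithms can efficiently learn only classes with a large margin. Dagan and Feldman~\cite{DF20} then showed that a margin is not enough: one round requires complexity $\exp(\gamma^{-\Omega(1)})$. Their argument concerns a single round, and we know of no earlier super-polynomial lower bound for two rounds. Our first result applies to any number of rounds (Theorem~\ref{thm:lower} gives the bound for all $\eps$).

\begin{theorem}[Round Lower Bound, Informal]\label{thm:lower-informal}
Consider an $r$-round SQ algorithm that learns $\gamma$-margin halfspaces to error $\gamma$. If its number of queries and its inverse tolerance are at most $(1/\gamma)^{C}$, where $C\ge2$ may depend on $\gamma$, then $r=\Omega(\log(1/\gamma)/\log C)$.
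\end{theorem}

\noindent Thus a fixed number $r$ of rounds forces complexity $\exp(\gamma^{-\Omega(1/r)})$. Polynomial algorithms need $\Omega(\log(1/\gamma))$ rounds, and quasi-polynomial algorithms need $\Omega(\log(1/\gamma)/\log\log(1/\gamma))$ rounds. The same bounds hold for minimizing the hinge loss (Corollary~\ref{cor:hinge}).

\paragraph{Algorithms with Few Rounds}
SQ versions of the Perceptron and of gradient descent use polynomially many rounds~\cite{BFKV98,FGV17}. Acceleration lowers the exponent~\cite{LS13,BJL19}, but the number of rounds remains $\gamma^{-\Omega(1)}$. We know of no earlier learner with $\gamma^{-o(1)}$ rounds and complexity $\exp(\gamma^{-o(1)})$. Our second result reduces the number of rounds exponentially (see Theorem~\ref{thm:upper}).

\begin{theorem}[Polylogarithmic Rounds Suffice, Informal]\label{thm:upper-informal}
In any dimension, $\gamma$-margin halfspaces can be learned to error $\gamma$ by an SQ algorithm with $O(\log^4(1/\gamma))$ rounds. Its number of queries and its inverse tolerance are $\exp(O(\log^3(1/\gamma)))$.
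\end{theorem}

\noindent Together, the two theorems show that the round complexity of quasi-polynomial algorithms is $\log^{\Theta(1)}(1/\gamma)$. We do not determine the exponent, which lies between $1$ and $4$. We also leave open whether polylogarithmically many rounds suffice with polynomial complexity.

\subsection{Technical Overview}

Our lower bound starts from the hidden junta method of Diakonikolas, Kane and Sun~\cite{DKS22}, which builds on~\cite{DFTWW15}. One finds a univariate distribution that matches many moments of the Binomial and plants it as the law of the sum of a hidden set $S$ of coordinates. Sets with small intersection then give nearly orthogonal distributions, so no query can find $S$. In~\cite{DKS22}, and in later uses such as~\cite{KMM26}, this defeats fully adaptive algorithms. Halfspaces are learnable, so here some information must leak in every round. We use the method to control the order in which it leaks.

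We take $r$ blocks of coordinates with hidden sets $S_1,\dots,S_r$, and let $z_j$ be the sum over $S_j$. The label $y$ is the sign of the first nonzero $z_j$. This is a halfspace with geometrically decreasing weights, as in Beigel's ODD-MAX-BIT function~\cite{Bei94}.

Under the uniform distribution, $y$ is correlated with the coordinates in $S_2$, because $y=\sgn(z_2)$ when $z_1=0$. We cancel this correlation using the points where $z_1\ne0$. There the label is already determined, so we are free to reweight the second block. The cancellation must survive multiplication by every low-degree polynomial in the first block, and it may not add mass to wrongly labeled points. This is a \emph{one-sided} moment-matching problem, which we solve in closed form.

After this correction, every term of the density that depends on $S_{j+1}$ contains a moment-matching junta on $S_j$ or on a later set. A query can detect that junta only if it was chosen with knowledge of the set. Each round therefore reveals one more set. Moment matching was also the tool in the one-round bound of~\cite{DF20}, and revealing one piece per round is the pattern of Nemirovski's lower bound~\cite{Nem94}.

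The algorithm keeps a region of points that it has not yet labeled. It labels a point when some low-degree polynomial is far larger there than its second moment under the opposite label. This is polynomial outlier removal~\cite{BFKV98,DV04,DKS18,GSSV24}. Removing one direction at a time takes too many rounds, and removing all directions at once loses a factor equal to the number of monomials. We show that an intermediate procedure shrinks the number of bad directions geometrically. Progress is measured by Newman's polynomial~\cite{New64}, which is much larger at $t$ than at $-t$ for every $t\in[\gamma,1]$. This polynomial was previously used for learning with a margin in~\cite{KS08}.

\section{Preliminaries}

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, use $\I[\cdot]$ for indicators, and set $\sgn(0)=0$. Logarithms are in base $2$. For symmetric matrices, $A\preceq A'$ means that $A'-A$ is positive semidefinite. For even $m$, let $B_m$ be the probability mass function of a sum of $m$ uniform signs. We use the standard estimate $1/\sqrt{2m}\le B_m(0)\le1/2$.

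\paragraph{Kravchuk Polynomials}
For $x\in\{\pm1\}^M$ and $T\subseteq[M]$, let $x^T=\prod_{i\in T}x_i$ and $z_T(x)=\sum_{i\in T}x_i$. The Fourier coefficients of $g$ are $\wh g(T)=\E[g(x)x^T]$, with $x$ uniform. If $|S|=m$, then $\sum_{T\subseteq S,\,|T|=j}x^T=\mathcal K_j(z_S(x))$ for a univariate polynomial $\mathcal K_j$ of degree $j$, the Kravchuk polynomial.

\paragraph{Statistical Query Algorithms}

\begin{definition}[$r$-Round SQ Algorithm]
A query is a function $\phi:\B^d\times\{\pm1\}\to[-1,1]$. The oracle $\STAT(\tau)$ may answer it with any number within $\tau$ of $\E_D[\phi]$. An \emph{$r$-round} algorithm submits $r$ batches of queries. Each batch may depend on the algorithm's coins and on the answers to earlier batches. The algorithm must succeed for all valid answers. We denote its total number of queries by $q$.
\end{definition}

In an \emph{$r$-round protocol}, each of $n$ users holds an independent example and sends one message. The randomized map that produces a user's message may depend on the messages of earlier rounds. The protocol is \emph{$\alpha$-locally private} if changing the example changes the probability of each message by a factor of at most $e^\alpha$. It is a \emph{$b$-bit} protocol if all messages have $b$ bits. The next fact is the round-by-round form of the simulations in~\cite{KLN11,SVW16}; Appendix~\ref{app:protocols} contains a proof.

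\begin{fact}\label{fact:protocols}
\begin{enumerate}[label=(\roman*)]
\item Consider an $r$-round protocol with $n$ users that succeeds with probability $3/4$. Let $\kappa=e^\alpha$ if it is $\alpha$-locally private, and $\kappa=2^b$ if it is a $b$-bit protocol. Put $n'=n\lceil\kappa\ln(24n)\rceil$. Then an $r$-round SQ algorithm with $n'$ queries to $\STAT(1/(24n'))$ succeeds with probability $2/3$.
\item For $0<\alpha\le1$ and $0<\beta<1/2$, an $r$-round SQ algorithm can be simulated, with failure probability $\beta$, by an $r$-round $\alpha$-locally private $1$-bit protocol with $O(q\log(q/\beta)/(\alpha\tau)^2)$ users.
\end{enumerate}
\end{fact}

Hence both of our theorems hold for locally private protocols with constant $\alpha$ and for $1$-bit protocols, with the number of users as the measure of complexity.

\section{Generic Multi-Round SQ Lower Bound Construction}\label{sec:generic}

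Fix an even integer $m$ and an integer $k\ge1$. The construction is driven by a univariate function $\psi$.

\begin{cond}[One-Sided Moment Matching]\label{cond:mm}
The function $\psi:\mathbb Z\to[-2,2]$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\psi(0)=1$, and $\psi(z)=0$ for all $z<0$;
\item $\sum_zB_m(z)\psi(z)g(z)=0$ for every polynomial $g$ of degree less than $k$.
\end{enumerate}
\end{cond}

Equivalently, $B_m\cdot(1+\psi/2)$ is a distribution that matches $k-1$ moments of $B_m$. It has extra mass at $0$, at most doubles any probability, and agrees with $B_m$ on the negative integers. The following lemma is the case of the Correlation Lemma of~\cite{DKS22} in which the correlation vanishes exactly.

\begin{lemma}[Correlation Lemma]\label{lem:cor}
Let $\psi$ satisfy Condition~\ref{cond:mm}. Let $S,S'\subseteq[M]$ have size $m$, with $|S\cap S'|<k$. For each $y\in\{\pm1\}$ and uniform $x\in\{\pm1\}^M$,
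\[
\E[\psi(yz_S(x))]=0\qquad\text{and}\qquad\E[\psi(yz_S(x))\,\psi(yz_{S'}(x))]=0 .
\]
\end{lemma}

\begin{proof}
Replacing $x$ by $-x$, we may assume $y=1$. Let $g_S(x)=\psi(z_S(x))$. Then $\wh{g_S}(T)=0$ unless $T\subseteq S$. For $T\subseteq S$ of size $j$, symmetry gives
\[
\binom mj\wh{g_S}(T)=\sum_zB_m(z)\psi(z)\mathcal K_j(z),
\]
which is zero when $j<k$. Taking $T=\emptyset$ gives the first identity. By Plancherel's identity, the second expectation is $\sum_{T\subseteq S\cap S'}\wh{g_S}(T)\wh{g_{S'}}(T)$, and every term vanishes.
\end{proof}

We now chain $r$ hidden juntas. Let $U$ be the uniform distribution on tuples $(x^{(1)},\dots,x^{(r)},y)$ with $x^{(j)}\in\{\pm1\}^M$ and $y\in\{\pm1\}$. Write $\langle f,g\rangle_U=\E_U[fg]$.

\begin{definition}[Hidden Junta Chain]\label{def:chain}
Let $S_1,\dots,S_r\subseteq[M]$ have size $m$, and let $b\in\{\pm1\}$. Put $z_j=z_{S_j}(x^{(j)})$ and $\sigma_j=\sgn(z_j)$ for $j\in[r]$, and put $\sigma_{r+1}=b$. Define
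\[
\Delta_0=y\sigma_1,\qquad
\Delta_j=\I[z_1=\dots=z_{j-1}=0]\cdot\psi(yz_j)\cdot y\sigma_{j+1}\quad(j\in[r]),
\]
and $F_i=1+\Delta_0+\dots+\Delta_{i-1}$ for $i\in[r+1]$. The \emph{hidden junta chain} $D_{\mathbf S,b}$ has density $F_{r+1}$ with respect to $U$.
\end{definition}

For $i\le r$, the function $F_i$ depends on $S_1,\dots,S_i$, but not on the later sets or on $b$.

\begin{lemma}\label{lem:chain}
If $\psi$ satisfies Condition~\ref{cond:mm}, then $D_{\mathbf S,b}$ is a probability distribution. Under it, $y$ is almost surely the first nonzero entry of $(\sigma_1,\dots,\sigma_{r+1})$. On the set $Z=\{z_1=\dots=z_r=0\}$ its density is $1+yb$.
\end{lemma}

\begin{proof}
We have $\E_U[\Delta_0]=0$. For $j\ge1$, averaging over $x^{(j)}$ and using Lemma~\ref{lem:cor} gives $\E_U[\Delta_j]=0$. So $\E_U[F_{r+1}]=1$.

Fix a point, and let $i$ be the first index with $\sigma_i\ne0$. For $j<i-1$ we have $\Delta_j=0$, since $\sigma_{j+1}=0$. For $j>i$ we have $\Delta_j=0$, since $z_i\ne0$. Also $\Delta_{i-1}=y\sigma_i$, since $\psi(0)=1$. If $i=r+1$, the density is therefore $1+yb$. If $i\le r$, it is
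\[
1+y\sigma_i+\psi(yz_i)\,y\sigma_{i+1}.
\]
When $y\ne\sigma_i$ we have $yz_i<0$, and this expression is zero. When $y=\sigma_i$, it is at least $2-|\psi(yz_i)|\ge0$.
\end{proof}

\begin{proposition}[Generic Multi-Round SQ Hardness]\label{prop:generic}
Let $\psi$ satisfy Condition~\ref{cond:mm}. Let $\C$ be a family of $m$-element subsets of $[M]$ whose pairwise intersections have size less than $k$. Suppose that an $r$-round algorithm makes at most $q$ queries to $\STAT(\tau)$. Suppose also that, for every $D_{\mathbf S,b}$ with $\mathbf S\in\C^r$, it outputs with probability at least $2/3$ a hypothesis of error less than $B_m(0)^r/2$. Then
\[
q/\tau^2\ge|\C|/(24r^3).
\]
\end{proposition}

\begin{proof}
Choose $S_1,\dots,S_r\in\C$ and $b\in\{\pm1\}$ uniformly and independently. In the \emph{ideal run}, each query $\phi$ of round $i$ receives the answer $\langle\phi,F_i\rangle_U$. If the algorithm tries to exceed $q$ queries or $r$ rounds in this run, we stop it and output a constant hypothesis.

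By induction, the queries of round $i$ in the ideal run are determined by the coins and by $S_1,\dots,S_{i-1}$. The final hypothesis $h$ is independent of $b$. By Lemma~\ref{lem:chain}, the errors of $h$ on $Z$ under $D_{\mathbf S,+1}$ and $D_{\mathbf S,-1}$ add up to $B_m(0)^r$. So the ideal run succeeds with probability at most $1/2$.

It remains to show that the ideal answers are usually valid. For a query $\phi$ of round $i$,
\[
\E_{D_{\mathbf S,b}}[\phi]-\langle\phi,F_i\rangle_U=\sum_{j=i}^r\langle\phi,\Delta_j\rangle_U .
\]
Fix $j$ with $i\le j\le r$. Condition on the coins, on $b$, and on all sets other than $S_j$. This fixes the queries of round $i$.

The only factor of $\Delta_j$ that involves $S_j$ or $x^{(j)}$ is $\psi(yz_j)$. By Lemma~\ref{lem:cor}, the $|\C|$ possible functions $\Delta_j$ are thus pairwise orthogonal. Each has norm at most $2$, and $\phi$ has norm at most $1$. Bessel's inequality gives $\sum_{S_j\in\C}\langle\phi,\Delta_j\rangle_U^2\le4$, and hence
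\[
\Pr_{S_j}\big[|\langle\phi,\Delta_j\rangle_U|>\tau/r\big]\le\frac{4r^2}{\tau^2|\C|}.
\]
Summing over the queries and over $j$, the ideal run contains an invalid answer with probability at most $4r^3q/(\tau^2|\C|)$.

Now use the oracle that gives the ideal answer when it is valid, and the exact expectation otherwise. The actual run coincides with the ideal run unless the latter contains an invalid answer. Therefore $2/3\le1/2+4r^3q/(\tau^2|\C|)$, which is the claim.
\end{proof}

\section{SQ Lower Bound for Learning Margin Halfspaces in Few Rounds}\label{sec:lower}

We now apply Proposition~\ref{prop:generic} to prove the formal version of Theorem~\ref{thm:lower-informal}.

\begin{theorem}[Round Lower Bound for Margin Halfspaces]\label{thm:lower}
Let $0<\gamma,\eps\le1/4$, $C\ge1$, and $H=\min\{1/\gamma,\,1/(4\eps)\}$. Suppose that an $r$-round SQ algorithm learns $\gamma$-margin halfspaces to error $\eps$ in dimension $\lfloor\gamma^{-2}\rfloor$, with $q$ queries to $\STAT(\tau)$. If $q/\tau^2\le\gamma^{-C}$, then
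\[
r>\frac{\log H}{12\log(6C+9)} .
\]
\end{theorem}

The required function $\psi$ comes from the next proposition, whose proof is in Section~\ref{sec:mm}.

\begin{proposition}\label{prop:mm}
For every integer $k\ge1$ and $m=8k^3$, there is a function $\psi$ satisfying Condition~\ref{cond:mm}.
\end{proposition}

We also need to compute the margin of a hidden junta chain. We identify $(x^{(1)},\dots,x^{(r)})$ with the unit vector $x=(x^{(1)},\dots,x^{(r)},1)/\sqrt{rM+1}$.

\begin{lemma}\label{lem:margin}
Let $\rho=m+1$. Every $D_{\mathbf S,b}$ has margin at least $\rho^{-r-1/2}/\sqrt{rM+1}$.
\end{lemma}

\begin{proof}
Let $W$ equal $\rho^{r+1-j}$ on the coordinates $S_j$ of block $j$, equal $b$ on the last coordinate, and be zero elsewhere. Then
\[
\sqrt{rM+1}\,\langle W,x\rangle=\sum_{j=1}^r\rho^{r+1-j}z_j+b .
\]
If all $z_j$ vanish, the right side is $b=y$. Otherwise let $z_i$ be the first nonzero sum, so that $y=\sigma_i$. Since $m$ is even, $|z_i|\ge2$. The later terms have total absolute value at most
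\[
m(\rho+\dots+\rho^{r-i})+1=\rho^{r+1-i}-\rho+1\le\rho^{r+1-i}.
\]
In both cases $y\sqrt{rM+1}\,\langle W,x\rangle\ge1$. Finally, $\|W\|_2^2=1+m\sum_{l=1}^r\rho^{2l}\le\rho^{2r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lfloor H^{1/(12r)}/3\rfloor$. It suffices to show that $k\le2C+2$, because then $H^{1/(12r)}<6C+9$. We may therefore assume $k\ge1$, so that
\begin{equation}\label{eq:k}
(3k)^{12r}\le H\le1/\gamma .
\end{equation}
Set $m=8k^3$ and $\rho=m+1\le9k^3$, and take $\psi$ from Proposition~\ref{prop:mm}.

By Bertrand's postulate there is a prime $p$ with $1/(2\gamma)\le p\le1/\gamma$. By~\eqref{eq:k}, $p\ge m$. We use the set system of Nisan and Wigderson~\cite{NW94}. Let $M=mp$, and identify $[M]$ with $X\times\F_p$ for some $X\subseteq\F_p$ of size $m$. Let $\C$ consist of the graphs over $X$ of all polynomials over $\F_p$ of degree less than $k$. Then $|\C|=p^k$, and distinct members share fewer than $k$ points.

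We check that the resulting chains are instances of the learning problem. By~\eqref{eq:k},
\[
\rho^{r+1}\sqrt r\le(9k^3)^{2r}\,2^r\le(3k)^{6r}\le\gamma^{-1/2}.
\]
The dimension is $rM+1\le r\rho p\le\rho^{r+1}p\le\gamma^{-2}$, and we pad with zero coordinates. By Lemma~\ref{lem:margin}, the margin is at least $1/(\rho^{r+1}\sqrt{rp})\ge\gamma$. Moreover,
\[
B_m(0)^r\ge(16k^3)^{-r/2}\ge(3k)^{-3r/2}\ge1/H\ge4\eps ,
\]
so error $\eps$ is less than $B_m(0)^r/2$.

Proposition~\ref{prop:generic} now applies. Using $24r^3\le3^{12r}\le1/\gamma$ and $1/(2\gamma)\ge\gamma^{-1/2}$, we get
\[
\gamma^{-C}\ge\frac q{\tau^2}\ge\frac{p^k}{24r^3}\ge\gamma^{1-k/2}.
\]
Hence $k\le2C+2$.
\end{proof}

\begin{remark}[One More Round Suffices]
The hard family for $r$ rounds is easy with $r+1$ rounds. Suppose $S_1,\dots,S_{i-1}$ are known. For each coordinate $a$ of block $i$, query $\I[z_1=\dots=z_{i-1}=0]\,y\,x^{(i)}_a$. Only $\Delta_{i-1}$ contributes to the expectation, which equals $B_m(0)^{i-1}\E_U[x^{(i)}_a\sigma_i]$. This is zero for $a\notin S_i$, and at least $B_m(0)^{i-1}/m$ for $a\in S_i$. After $r$ rounds all sets are known, and the query $\I[Z]\,y$ reveals $b$. This uses $rM+1$ queries of tolerance $B_m(0)^r/(3m)\ge\gamma^{O(1)}$.
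\end{remark}

\begin{corollary}[Hinge Loss Minimization]\label{cor:hinge}
The conclusion of Theorem~\ref{thm:lower} also holds for algorithms that minimize the convex $1$-Lipschitz function $f(w)=\E[\max\{0,\gamma-y\langle w,x\rangle\}]$ over the unit ball to additive error $\gamma\eps$.
\end{corollary}

\begin{proof}
For a distribution with margin $\gamma$, the minimum of $f$ is zero. Every $w$ satisfies $\Pr[y\langle w,x\rangle\le0]\le f(w)/\gamma$. So such an algorithm is a learner with error $\eps$.
\end{proof}

\section{SQ Algorithm with Polylogarithmically Many Rounds}\label{sec:upper}

This section proves the formal version of Theorem~\ref{thm:upper-informal}.

\begin{theorem}[Learning Margin Halfspaces in Few Rounds]\label{thm:upper}
Let $0<\gamma,\eps\le1/4$. In any dimension, there is an SQ algorithm that learns $\gamma$-margin halfspaces to error $\eps$ in
\[
O\big(\log^3(1/\gamma)\cdot\log(\log(1/\eps)/\gamma)\big)
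\]
rounds, with $q$ and $1/\tau$ at most $\exp(O(\log^3(1/(\gamma\eps))))$.
\end{theorem}

A random projection, given in Appendix~\ref{app:jl}, reduces the theorem to the following dimension-dependent bound.

\begin{proposition}\label{prop:upper}
Let $d\ge2$ and $0<\gamma,\eps\le1/4$. There is a deterministic SQ algorithm that learns $\gamma$-margin halfspaces on $\B^d$ to error $\eps$ in $O(\log d\cdot\log^3(1/\gamma))$ rounds. It has $\tau\le\eps$, and
\[
\log(q/\tau)=O\big(\log(1/\gamma)\cdot\log(d/\gamma)\cdot\log(\log(d/\gamma)/\eps)\big).
\]
\end{proposition}

Fix a degree $K$. Let $\varphi(x)\in\R^Q$ list all monomials of degree at most $K$, so that $Q\le(d+1)^K$. For a region $R\subseteq\B^d$, define
\[
\Sigma^\pm(R)=\E_D\big[\I[x\in R]\,\varphi(\pm yx)\varphi(\pm yx)^\top\big].
\]
Each entry of these matrices is a statistical query. Put $\lambda=Q\tau$. Querying the entries on and above the diagonal gives a symmetric estimate with error at most $\lambda$ in operator norm. Adding $2\lambda I$ to it gives a matrix $\wh\Sigma^\pm(R)$ with
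\begin{equation}\label{eq:est}
\Sigma^\pm(R)+\lambda I\preceq\wh\Sigma^\pm(R)\preceq\Sigma^\pm(R)+3\lambda I .
\end{equation}

The main subroutine labels part of $R$ almost correctly. On the rest, no polynomial has a much larger second moment at $yx$ than it had at $-yx$.

\begin{lemma}[Filtering in Few Rounds]\label{lem:filter}
Let $0<\delta<1$ and $\Lambda>1$, and let $s$ be an integer with $\Lambda^s>Q$. Given $R\subseteq\B^d$, one can find a region $R'\subseteq R$ and a labeling of $R\setminus R'$, using $s$ rounds and at most $(s+1)Q^2$ queries, such that:
\begin{enumerate}[label=(\roman*)]
\item the probability that $x\in R\setminus R'$ and its label differs from $y$ is at most $s\delta$;
\item $\Sigma^+(R')\preceq s(\Lambda/\delta+3)\,\big(\Sigma^-(R)+3\lambda I\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first round, obtain $N=\wh\Sigma^-(R)$, and put $\xi(x)=N^{-1/2}\varphi(x)$. Let $R_0=R$ and $L_t=t(\Lambda/\delta+3)$. For $t=0,\dots,s-1$, do the following in round $t+1$.
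\begin{enumerate}
\item Obtain $\wh\Sigma^+(R_t)$ and form $W_t=N^{-1/2}\,\wh\Sigma^+(R_t)\,N^{-1/2}$.
\item Let $\Pi_t$ be the orthogonal projection onto the span of the eigenvectors of $W_t$ with eigenvalue greater than $L_t$. Let $k_t$ be its rank.
\item For $x\in R_t$, assign the label $+1$ if $\|\Pi_t\xi(x)\|_2^2>k_t/\delta$. Otherwise, assign $-1$ if $\|\Pi_t\xi(-x)\|_2^2>k_t/\delta$. Let $R_{t+1}$ be the set of points of $R_t$ that remain unlabeled.
\end{enumerate}
The output is $R'=R_s$.

For (i), an example receives a wrong label in step $t$ only if $\|\Pi_t\xi(-yx)\|_2^2>k_t/\delta$. Since $\Sigma^-(R)\preceq N$,
\[
\E\big[\I[x\in R]\,\|\Pi_t\xi(-yx)\|_2^2\big]=\Tr\big(\Pi_tN^{-1/2}\Sigma^-(R)N^{-1/2}\big)\le k_t .
\]
By Markov's inequality, each step contributes error at most $\delta$. (If $k_t=0$, the step labels nothing.)

For (ii), let $\Sigma_t=N^{-1/2}\Sigma^+(R_t)N^{-1/2}$. By~\eqref{eq:est} and $N\succeq\lambda I$, we have $\Sigma_t\preceq W_t\preceq\Sigma_t+3I$. Also $\Sigma_{t+1}\preceq\Sigma_t$, because $R_{t+1}\subseteq R_t$.

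Every $x\in R_{t+1}$ satisfies $\|\Pi_t\xi(yx)\|_2^2\le k_t/\delta$ for both values of $y$. Hence $\Tr(\Pi_t\Sigma_{t+1}\Pi_t)\le k_t/\delta$, and at most $k_t/\Lambda$ eigenvalues of $\Pi_t\Sigma_{t+1}\Pi_t$ exceed $\Lambda/\delta$. Let $V$ be the orthogonal complement of the corresponding eigenvectors. These eigenvectors lie in the range of $\Pi_t$, so $\Pi_tV\subseteq V$.

For $f\in V$, write $f_1=\Pi_tf$ and $f_2=f-f_1$. Then
\[
f_1^\top\Sigma_{t+1}f_1\le(\Lambda/\delta)\|f_1\|_2^2
\qquad\text{and}\qquad
f_2^\top\Sigma_{t+1}f_2\le f_2^\top W_tf_2\le L_t\|f_2\|_2^2 .
\]
The triangle inequality for the seminorm defined by $\Sigma_{t+1}$, followed by Cauchy--Schwarz, gives
\begin{equation}\label{eq:V}
f^\top\Sigma_{t+1}f\le\Big(\sqrt{\Lambda/\delta}\,\|f_1\|_2+\sqrt{L_t}\,\|f_2\|_2\Big)^2\le(\Lambda/\delta+L_t)\|f\|_2^2 .
\end{equation}

If $t<s-1$, it follows that $f^\top W_{t+1}f\le L_{t+1}\|f\|_2^2$ on $V$. Since $V$ has codimension at most $k_t/\Lambda$, the Courant--Fischer theorem gives $k_{t+1}\le k_t/\Lambda$. For $t=s-1$, the codimension of $V$ is therefore at most $Q/\Lambda^s<1$, so $V=\R^Q$. Now~\eqref{eq:V} yields $\Sigma_s\preceq L_sI$, that is, $\Sigma^+(R')\preceq L_sN$. Applying~\eqref{eq:est} to $N$ proves (ii).
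\end{proof}

To measure progress, we use a power of Newman's polynomial~\cite{New64}.

\begin{claim}\label{clm:newman}
Let $J=\lfloor\log(1/\gamma)\rfloor+1$, let $\ell\ge1$ be an integer, and let $P(t)=\prod_{j=0}^{J-1}(t+2^{-j})^\ell$. For every $t\in[\gamma,1]$,
\[
P(-t)^2\le9^{-\ell}P(t)^2\qquad\text{and}\qquad2^{-\ell J^2}\le P(t)^2\le2^{2\ell J}.
\]
\end{claim}

\begin{proof}
Each ratio $|2^{-j}-t|/(2^{-j}+t)$ is at most $1$. For $j=\lfloor\log(1/t)\rfloor\le J-1$ we have $t\le2^{-j}<2t$, and the ratio is at most $1/3$. The remaining bounds follow from $2^{-j}\le t+2^{-j}\le2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
With $J$ as in Claim~\ref{clm:newman}, set
\[
s=\lfloor J\log(d+1)\rfloor+1,\qquad T=(J+1)^2,\qquad\delta=\frac\eps{2sT},\qquad\ell=\lceil\log(4s/\delta)\rceil,
\]
\[
K=\ell J,\qquad\Lambda=2^\ell,\qquad\tau=\frac{\eps\,2^{-\ell J^2}}{24\cdot4^\ell\,Q\,(4d)^K}.
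\]
Then $\Lambda^s>(d+1)^K\ge Q$ and $s(\Lambda/\delta+3)\le4s\Lambda/\delta\le4^\ell$.

The algorithm starts with $R=\B^d$ and applies Lemma~\ref{lem:filter} $T$ times, each time to the region left by the previous application. Points that are still unlabeled at the end receive the label $+1$. This takes $sT=O(\log d\cdot\log^3(1/\gamma))$ rounds. The filtering steps contribute error at most $sT\delta=\eps/2$. We show that the final region has probability at most $\eps/2$.

Let $w$ be a unit vector witnessing the margin, so that $t=y\langle w,x\rangle$ lies in $[\gamma,1]$ almost surely. Let $f\in\R^Q$ be the coefficient vector of the polynomial $x\mapsto P(\langle w,x\rangle)$. This polynomial is a product of $K$ affine factors, each with coefficients of $\ell_1$-norm at most $\sqrt d+1$. Hence $\|f\|_2^2\le(4d)^K$. Consider the potential
\[
\Phi(R)=f^\top\Sigma^+(R)f=\E\big[\I[x\in R]\,P(t)^2\big].
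\]
By Claim~\ref{clm:newman}, $f^\top\Sigma^-(R)f=\E[\I[x\in R]\,P(-t)^2]\le9^{-\ell}\Phi(R)$. Lemma~\ref{lem:filter}(ii) and the choice of $\tau$ give
\[
\Phi(R')\le4^\ell\big(9^{-\ell}\Phi(R)+3Q\tau(4d)^K\big)\le2^{-\ell}\Phi(R)+\frac\eps8\,2^{-\ell J^2}.
\]
Initially $\Phi\le2^{2\ell J}$. After $T$ applications,
\[
\Phi\le2^{2\ell J-\ell(J+1)^2}+\frac\eps4\,2^{-\ell J^2}=\Big(2^{-\ell}+\frac\eps4\Big)2^{-\ell J^2}\le\frac\eps2\,2^{-\ell J^2}.
\]
Since $P(t)^2\ge2^{-\ell J^2}$ almost surely, the final region has probability at most $\eps/2$.

Finally, $q\le T(s+1)Q^2$ and $\ell=O(\log(\log(d/\gamma)/\eps))$. Thus $\log(q/\tau)=O(\ell J\log(d/\gamma))$, as claimed.
\end{proof}

Between rounds, the algorithm only computes products and eigendecompositions of $Q\times Q$ matrices. Its output is a decision list of polynomial threshold rules.

\section{Proof of Proposition~\ref{prop:mm}}\label{sec:mm}

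We place the correction on the points $2i^2$, for $0\le i\le k$, with weights given by a finite difference. Quadratically spaced nodes are familiar from dual polynomials for the OR function~\cite{Spa08}. The additional requirement here is that the weights fit under the Binomial mass function.

Define
\[
a_i=\binom{2k}{k+i}\Big/\binom{2k}k\quad(|i|\le k),\qquad c_i=\frac{B_m(2i^2)}{B_m(0)}\quad(0\le i\le k).
\]
Let $\psi(0)=1$, let $\psi(2i^2)=2(-1)^ia_i/c_i$ for $i\in[k]$, and let $\psi$ vanish elsewhere. Part (i) of Condition~\ref{cond:mm} holds by construction.

For part (ii), let $g$ have degree less than $k$. Since $a_i=a_{-i}$,
\[
\sum_zB_m(z)\psi(z)g(z)=B_m(0)\sum_{i=-k}^k(-1)^ia_i\,g(2i^2).
\]
The last sum is a multiple of a finite difference of order $2k$ of the polynomial $i\mapsto g(2i^2)$. That polynomial has degree less than $2k$, so the sum is zero.

It remains to prove $|\psi|\le2$, that is, $a_i\le c_i$ for $i\in[k]$. For integers $0\le j\le n$ we have
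\[
\binom{2n}{n+j}\Big/\binom{2n}n=\prod_{l=1}^j\Big(1-\frac{2l-1}{n+l}\Big),\qquad\sum_{l=1}^j(2l-1)=j^2 .
\]
Taking $n=k$ and $j=i$, and using $1-u\le e^{-u}$, gives $a_i\le\exp(-i^2/(2k))$.

Next take $n=m/2=4k^3$ and $j=i^2\le n/4$. Each fraction in the product is then at most $1/2$, and $1-u\ge e^{-2u}$ for $u\in[0,1/2]$. Therefore
\[
c_i\ge\exp\Big(-\frac{2i^4}{4k^3}\Big)\ge\exp\Big(-\frac{i^2}{2k}\Big)\ge a_i ,
\]
where the middle step uses $i\le k$. \qed

\appendix
\section*{Appendix}

\section{Omitted Proofs}

\subsection{Proof of Fact~\ref{fact:protocols}}\label{app:protocols}

For (i), consider one user, who sends message $u$ with probability $\pi(u\mid e)$ on example $e$. There is a distribution $\nu$ on messages with $\pi(u\mid e)\le\kappa\nu(u)$ for all $u$ and $e$. In the private case take $\nu=\pi(\cdot\mid e_0)$ for a fixed example $e_0$. In the $b$-bit case take $\nu$ uniform.

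Draw $n'/n$ independent proposals from $\nu$. For each proposal $u$, submit the query $e\mapsto\pi(u\mid e)/(\kappa\nu(u))$, which takes values in $[0,1]$. All of these queries go into the batch for the user's round. Accept each proposal with probability equal to its answer, clipped to $[0,1]$, and use the first accepted proposal as the message.

With exact answers, each proposal is accepted with probability $1/\kappa$, and an accepted proposal has the distribution of the true message. The probability that some user has no accepted proposal is at most $n(1-1/\kappa)^{n'/n}\le1/24$. With answers of tolerance $\tau=1/(24n')$, we can couple the acceptance decisions to the exact ones so that they all agree except with probability $n'\tau=1/24$. The success probability is thus at least $3/4-1/12=2/3$.

For (ii), assign fresh users to each query $\phi$. A user with example $e$ sends a sign whose mean is $\tanh(\alpha/2)\,\phi(e)$. This is $\alpha$-locally private. By Hoeffding's inequality, $O(\log(q/\beta)/(\alpha\tau)^2)$ users give an estimate of $\E_D[\phi]$ within $\tau$, except with probability $\beta/q$. \qed

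\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:jl}

We use the following standard property of random projections (see~\cite{AV06}). There is a constant $c>0$ such that, if $G\in\R^{d'\times d}$ has independent $\mathcal N(0,1/d')$ entries, then for all $u,v\in\B^d$ and $0<\gamma<1$,
\[
\Pr\big[|\langle Gu,Gv\rangle-\langle u,v\rangle|>\gamma/2\big]\le4\exp(-c\gamma^2d').
\]

Let $d'=\lceil C_0\gamma^{-3}\log^2(1/\eps)\rceil$ for a large constant $C_0$. Draw $G$, and map $x$ to $x'=Gx/\max\{2,\|Gx\|_2\}\in\B^{d'}$. Let $w$ witness the margin. Call $x$ \emph{good} if the three pairs $(x,x)$, $(w,w)$ and $(w,x)$ all have their inner products preserved to within $\gamma/2$. A good example has $x'=Gx/2$ and $\|Gw\|_2\le2$, and so
\[
y\,\big\langle Gw/\|Gw\|_2,\;x'\big\rangle\ge\gamma/8 .
\]
By Markov's inequality, with probability at least $2/3$ over $G$, the examples that are not good have mass at most $\beta=36\exp(-c\gamma^2d')$. In that case the law of $(x',y)$ is within total variation distance $\beta$ of a distribution $D'$ with margin $\gamma/8$.

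Run the algorithm of Proposition~\ref{prop:upper} on $(x',y)$ with parameters $(d',\gamma/8,\eps/2)$. Let $\tau\le\eps/2$ be its tolerance, and answer its queries using $\STAT(\tau/2)$. The proposition gives
\[
\log(1/\tau)=O\big(\log^2C_0\cdot\log^3(1/\gamma)\cdot\log^2(1/\eps)\big),
\]
while $\gamma^2d'\ge C_0\gamma^{-1}\log^2(1/\eps)$. Hence $\beta\le\tau/4$ once $C_0$ is large enough.

All answers are then valid $\STAT(\tau)$ answers for $D'$. The resulting hypothesis has error at most $\eps/2+\beta\le\eps$ under $D$. Since $\log d'=O(\log(\log(1/\eps)/\gamma))$, the bounds on the rounds, the queries and the tolerance follow from Proposition~\ref{prop:upper}. \qed

\end{document}
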